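\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Determination of curved scatterers by a single far-field measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that one far-field pattern, at any wavenumber and for any incident direction, determines a planar scatterer bounded by finitely many circular arcs and segments, provided its exterior has no cusps. Obstacles and screens are allowed and no bound on the size is needed. Each arc may be sound-soft or sound-hard, and its type is determined as well. The only exception is given by straight sound-hard screens parallel to the incident direction, so two directions always suffice. For obstacles we obtain H\"older stability from finitely many values of one far-field pattern.

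We also prove that, in every dimension, a single far-field pattern determines a sound-soft ball among all sound-soft Lipschitz obstacles.

The point-to-point reflection used for polyhedra is not available for curved boundaries. Both uniqueness proofs continue the wave in the complex domain instead, and exploit the essential singularity of the incident plane wave at infinity.
\end{abstract}

\section{Introduction}

By a \emph{scatterer} we mean a compact set $\Sigma\subset\R^N$, $N\geq2$, whose complement $G$ is connected. It is an \emph{obstacle} if it is the closure of its interior, and a \emph{screen} if it has no interior. For a wavenumber $k>0$ and a direction $d\in\mathbb{S}^{N-1}$, the total field $u$ solves
\begin{equation}\label{direct}
\left\{\begin{array}{ll}
\Delta u+k^2u=0,\quad u=\rme^{\rmi kx\cdot d}+u^s&\text{in }G,\\
u=0\ \text{ or }\ \partial_\nu u=0&\text{on }\partial\Sigma,\\
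r^{(N-1)/2}(\partial_ru^s-\rmi ku^s)\to0&\text{as }r=|x|\to\infty.
\end{array}\right.
\end{equation}
The two boundary conditions are called \emph{sound-soft} and \emph{sound-hard}. The \emph{far-field pattern} is $u_\infty(\hat x)=\lim_{r\to\infty}r^{(N-1)/2}\rme^{-\rmi kr}u^s(r\hat x)$. Schiffer's problem asks whether $u_\infty$, for one $k$ and one $d$, determines $\Sigma$; see \cite{CK}.

Infinitely many directions determine a smooth obstacle \cite{LP,KK}. In the sound-soft case one direction is enough if the obstacles are small \cite{CS} or close to each other \cite{SU}, and a random measurement almost surely separates a given pair \cite{HL}. For arbitrary $k$, $d$ and size, the results known to us assume that both scatterers lie in one of three classes: obstacles with nowhere analytic boundary \cite{HNS}, balls \cite{CL,Yun}, or polyhedral scatterers. For the last class, uniqueness is due to \cite{CY,AR} in the sound-soft case, to \cite{LZ,EY1,EY2} in the sound-hard case and to \cite{LZ2} for mixed conditions; a unified account is in \cite{R23}. Stability was proved in \cite{R08} for sound-soft scatterers, and by Liu, Petrini, Rondi and Xiao \cite{LPRX} for sound-hard ones. The latter paper is our starting point.

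If two different scatterers have the same data, the field of one of them satisfies a boundary condition on a piece of the boundary of the other. When this piece is flat, repeated reflections carry it to infinity, where it contradicts the form of the incident wave. Every step of that argument needs flatness. In the plane, the Helmholtz equation has a point-to-point reflection law only across lines \cite{KS}. Across other curves the law is nonlocal \cite{Lewy,Colton}, and it does not send nodal curves to nodal curves. Thus the argument stops at the first curved piece of boundary.

We remove this obstruction in two situations. Theorem~\ref{unique} gives uniqueness for planar scatterers bounded by circular arcs and segments. This class contains polygons, finite unions and differences of overlapping discs and polygons, curved screens, and the $C^{1,1}$ arc splines, which approximate every smooth closed curve in $C^1$. The number of measurements is one, or two in the presence of certain sound-hard screens, and it is minimal. Theorem~\ref{stable} adds H\"older stability. Theorem~\ref{ball} answers Schiffer's question for the sound-soft ball in its original form: the competing obstacle is any Lipschitz obstacle.

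The planar proof has three ingredients. First, although reflection in a circle destroys the boundary conditions, it preserves the exponential type of the complexified field along paths. Second, this forces every chain of reflections that reaches infinity to be a Euclidean isometry preserving $d$. Third, a maximum principle on the set of all chains shows that a circular arc which is invisible to the wave is a streamline of the potential flow past $\Sigma$. The parallel slit map then identifies the arc.

Complexification and the nonlocal reflection law are classical \cite{Vekua,Lewy}, and the idea of following reflections to infinity comes from \cite{AR}. Complexified nodal curves were followed to infinity by Bourgain and Rudnick \cite{BR} for toral eigenfunctions. Harmonic functions with Neumann conditions also serve to compare obstacles, as Carleman weights, in \cite{LLO}. The passage from uniqueness to H\"older stability follows C\^arstea \cite{Car}.

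We do not settle Schiffer's problem for general obstacles. Theorem~\ref{unique} is two-dimensional, Theorem~\ref{ball} concerns the sound-soft case only, and the constants in Theorem~\ref{stable} are not explicit.

Section~\ref{prel} introduces the admissible scatterers and the analytic tools. The results are stated in Section~\ref{results}. Section~\ref{geom} contains the geometric construction and Section~\ref{proofs} completes the proofs.

\section{Admissible scatterers and preliminaries}\label{prel}

Here and in Section~\ref{geom} we take $N=2$, identify $\R^2$ with $\C$, and rotate so that $d=1$. We write $\hat\C=\C\cup\{\infty\}$ and $\hat G=G\cup\{\infty\}$. Lines count as circles, and the other circles are called \emph{proper}. The reflection in a circle $C$ is denoted by $\sigma_C$.

\subsection{Circular scatterers}

\begin{defin}
A nonempty scatterer $\Sigma\subset\C$ is \emph{circular} if $\partial\Sigma$ is a finite union of nondegenerate closed arcs of circles and $G$ satisfies the cone condition, that is, every point of $G$ is the vertex of a cone in $G$ of fixed radius and amplitude.
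\end{defin}

There is then a finite set $\mathcal V\subset\partial\Sigma$ of \emph{vertices} such that, near any other boundary point $x$, the set $\partial\Sigma$ coincides with a circle. At least one of the two sides of this circle near $x$ lies in $G$. The point $x$, together with such a side, is a \emph{wall point}. Wall points form finitely many open arcs, the \emph{walls}. Each wall is declared sound-soft or sound-hard, and extra vertices may be inserted for this purpose. Near a vertex, $G$ consists of finitely many curvilinear sectors of positive opening.

The cone condition gives the compactness of the embedding of $H^1$ in $L^2$ on bounded parts of $G$. Hence \eqref{direct} has a unique weak solution. By analytic boundary regularity \cite{MN}, $u$ extends as a solution across each wall point, from the chosen side.

We need two auxiliary functions. Let $H$ be the conformal map of $\hat G$ onto the complement of finitely many horizontal slits with $H(z)=z+O(1/z)$ at infinity \cite{Neh}, and put
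$$h=\Re H.$$
This is the velocity potential of the ideal flow past $\Sigma$. It is bounded near $\Sigma$. Since $\Im H$ is constant on each wall, $h$ extends harmonically across it as an even function, $h\circ\sigma_C=h$.

\begin{lem}\label{psi}
There is a function $\psi$ on $G$ which is bounded above on bounded sets, tends to $-\infty$ at the vertices, extends across each wall as a smooth even function, and satisfies $\Delta\psi>0$ in $G$ and on the walls.
\end{lem}

\begin{proof}
Map $\hat G$ conformally onto a domain bounded by analytic curves. The map extends conformally across the walls, and the sectors at the vertices correspond to finitely many boundary points $v_i$. On the Schottky double solve $\Delta\psi=\omega+\sum_i\delta_{v_i}-c(\delta_\infty+\delta_{\infty^*})$. Here $\omega$ is a symmetric area form, $\infty^*$ is the mirror point of $\infty$, and $c>0$ makes the total mass zero. Then symmetrize.
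\end{proof}

\subsection{Exponential types along paths}

Let $\kappa=k^2/4$ and $\J(w)=\sum_{m\geq0}(-\kappa w)^m/(m!)^2$. Note that $|\J(w)|+|\J'(w)|\leq C\rme^{k\sqrt{|w|}}$.

Let $v$ solve the Helmholtz equation near $b\in\C$. Its complexification $V(x,y)$ is holomorphic in $x$, antiholomorphic in $y$, and satisfies $V(x,x)=v(x)$ and $\partial_x\partial_{\bar y}V+\kappa V=0$. We call $f=V(\cdot,b)$ and $g=V(b,\cdot)$ the \emph{traces} of $v$ at $b$. They determine $V$ by the Goursat formula \cite{Vekua}
\begin{multline}\label{goursat}
V(x,y)=f(b)\J\big((x-b)(\bar y-\bar b)\big)+\int_b^xf'(\xi)\J\big((x-\xi)(\bar y-\bar b)\big)d\xi\\
+\int_b^y\partial_{\bar\eta}g(\eta)\J\big((x-b)(\bar y-\bar\eta)\big)d\bar\eta .
\end{multline}
In particular, if $f$ continues analytically along a path $\alpha$ and $g$ along a path $\beta$, then $V$ continues to all pairs $(\alpha(s),\beta(t))$. Conversely, with $R(\xi)=\J((x-\xi)(\bar b-\bar\xi))$,
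\begin{equation}\label{riemann}
f(x)=v(b)+\int_b^x\big(R\,\partial v\,d\xi+v\,\bar\partial R\,d\bar\xi\big).
\end{equation}
Indeed the form is closed. After complexification it may be integrated first along $\bar\xi=\bar b$ and then along $\xi=x$, and $R=1$ on both. Hence $f$ continues along every path along which $v$ does. So does $g$, because the traces of $\bar v$ are $\bar g$ and $\bar f$.

A \emph{test path} is a piecewise $C^1$ path $\gamma:[0,\infty)\to\C$ such that $\gamma(s)$ is a M\"obius function of $s$ for large $s$. Its length up to time $s$ is $O(s)$, and is bounded if $\gamma$ has a finite limit. If $\gamma(0)=b$ we set
$$\tau^+(v,\gamma)=\limsup_{s\to\infty}\frac1s\log\big(1+|f(\gamma(s))|\big)$$
when $f$ continues along $\gamma$, and $\tau^+(v,\gamma)=+\infty$ otherwise. We define $\tau^-(v,\gamma)$ in the same way with $g$. Thus $\tau^\pm(\bar v,\gamma)=\tau^\mp(v,\gamma)$.

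\begin{lem}\label{slide}
Suppose that $v$ continues along $\gamma|_{[0,s_0]}$ to a germ $v_1$, and let $\gamma_1=\gamma(s_0+\cdot)$. Then $\tau^\pm(v,\gamma)=\tau^\pm(v_1,\gamma_1)$.
\end{lem}

\begin{proof}
Let $b_1=\gamma(s_0)$, and suppose that $f$ continues along $\gamma$. In \eqref{goursat} let $x$ run along $\gamma$ and $y$ along $\gamma|_{[0,s_0]}$, and integrate by parts in the first integral. The arguments of $\J$ are $O(s)$. So the trace $V(\cdot,b_1)$ of $v_1$ continues along $\gamma_1$ and
$$|V(\gamma(s),b_1)|\leq C\rme^{C\sqrt s}\Big(1+\sup_{s'\leq s}|f(\gamma(s'))|\Big).$$
This gives $\tau^+(v_1,\gamma_1)\leq\tau^+(v,\gamma)$. For the converse, use \eqref{goursat} with base point $b_1$ and let $y$ run backwards to $b$. For $\tau^-$, consider $\bar v$.
\end{proof}

The next lemma replaces the reflection principle of the polyhedral theory.

\begin{lem}\label{reflect}
Let $b$ lie on a circle $C$, let $\sigma=\sigma_C$, and suppose that $v=0$ or $\partial_\nu v=0$ on $C$ near $b$. If $\alpha$ and $\beta=\sigma\alpha$ are test paths from $b$, then $\tau^\pm(v,\alpha)=\tau^\mp(v,\beta)$.
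\end{lem}

\begin{proof}
By symmetry and conjugation it suffices to prove $\tau^+(v,\alpha)\leq\tau^-(v,\beta)$, and we may assume that $g$ continues along $\beta$. Let $\epsilon=-1$ in the Dirichlet case and $\epsilon=1$ in the Neumann case. If $C$ is a line, then $v\circ\sigma=\epsilon v$, so $f=\epsilon g\circ\sigma$ and we are done.

Let $C$ be proper and put $S(x)=\overline{\sigma x}$. The identity
\begin{equation}\label{bc}
\partial_xV(x,\sigma x)=\epsilon S'(x)\,\partial_{\bar y}V(x,\sigma x)
\end{equation}
holds on $C$. Both sides are holomorphic, so it holds near $b$. Inserting \eqref{goursat} turns it into a Volterra equation
$$f'(x)+\int_b^xK(x,\xi)f'(\xi)\,d\xi=\Theta(x).$$
Here $K$ is holomorphic for all $\xi$ and all $x$ with $\sigma x\neq\infty$, and $\Theta$ depends only on $g$ and continues along $\alpha$. Solving by successive approximations in discs along $\alpha$, we see that $f$ continues along $\alpha$. The identity \eqref{bc} persists.

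Put $Z(s,t)=V(\alpha(s),\beta(t))$. Then $Z_{st}=-\kappa\alpha'(s)\overline{\beta'(t)}Z$, and $Z_s=\epsilon Z_t$ on the diagonal. For a region $D$ let $I(D)=\kappa\iint_D\alpha'(s')\overline{\beta'(t')}Z\,ds'dt'$, and let
$$D_s^+=\{0\leq s'\leq t'\leq s\},\qquad D_s^-=\{0\leq t'\leq s'\leq s\}.$$
Integration along the diagonal gives
$$Z(s,0)-Z(0,0)-I(D_s^-)=\epsilon\big(Z(0,s)-Z(0,0)-I(D_s^+)\big),$$
and therefore
\begin{multline}\label{zeq}
Z(s,t)=\epsilon Z(0,s)+Z(0,t)-\epsilon Z(0,0)\\
-\epsilon I(D_s^+)+I(D_s^-)-I([0,s]\times[0,t]).
\end{multline}
Fix $s_1$. Let $m=\sup_{t\leq s_1}|Z(0,t)|$, and let $\Lambda$ be $\kappa$ times the product of the lengths of $\alpha$ and $\beta$ on $[0,s_1]$.

For $s\leq t\leq s_1$ the integral over $D_s^-$ cancels in \eqref{zeq}. What remains involves only points with $s'\leq t'$, $s'\leq s$ and $t'\leq t$. When we iterate, both variables are monotone, so
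$$|Z(s,t)|\leq3m\sum_{n\geq0}\frac{(2\Lambda)^n}{(n!)^2}\leq3m\,\rme^{2\sqrt{2\Lambda}}.$$
For $t\leq s\leq s_1$ the last two terms of \eqref{zeq} equal $I(\{t\leq t'\leq s'\leq s\})-I(D_t^+)$. The integrals over $D_s^+$ and $D_t^+$ have just been estimated. In the remaining one, both variables are again monotone under iteration. We conclude that $|Z(s,0)|\leq Cm\,\rme^{C\sqrt\Lambda}$.

Since $C$ is proper, at most one of $\alpha$ and $\beta$ is unbounded. Hence $\Lambda=O(s_1)$, and the claim follows.
\end{proof}

For the total field we write $\tau^\pm(\gamma)$, using the germ of $u$ at $\gamma(0)$. This is a point of $G$ or a wall point.

\begin{lem}\label{types}
Let $\gamma$ be a test path in $G$. If $\gamma$ has a finite limit, then $\tau^\pm(\gamma)=0$. If $\gamma(s)=\gamma(0)+s\zeta$ is a ray, then $\tau^\pm(\gamma)=\frac k2\max\{0,\mp\Im\zeta\}$.
\end{lem}

\begin{proof}
On bounded sets, interior estimates give $|u|+|\nabla u|\leq C\operatorname{dist}(\cdot,\Sigma)^{-2}$. For large $s$ the function $\operatorname{dist}(\gamma(s),\Sigma)$ is positive and semialgebraic, hence bounded below by a power of $s$. In the first case \eqref{riemann} therefore shows that the traces grow at most polynomially.

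In the second case, by Lemma~\ref{slide}, we may assume that the ray lies outside a closed disc whose interior contains $\Sigma$. Green's formula on the boundary of this disc represents the holomorphic trace of $u^s$ as a superposition of the functions $H_0^{(1)}\big(k\sqrt{(x-\xi)(\bar b-\bar\xi)}\big)$ and of their derivatives in $\xi$. Along the ray these are $O(\rme^{C\sqrt s})$. The same holds for the other trace. The traces of the incident wave are nonzero multiples of $\rme^{\rmi kx/2}$ and $\rme^{\rmi k\bar y/2}$.
\end{proof}

\section{The main results}\label{results}

Throughout, $k>0$ and $d$ are arbitrary. Primes denote the objects associated with a second scatterer $\Sigma'$. We say that $\Sigma$ and $\Sigma'$ have \emph{the same data} if $u_\infty=u'_\infty$ on a nonempty open set of directions. By analyticity and Rellich's lemma, $u=u'$ on the unbounded component of $G\cap G'$ in that case.

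\subsection{Circular scatterers}

\begin{teo}\label{arcs}
Let $\Sigma$ be a circular scatterer, and let $\Gamma\subset G$ be an open arc of a circle on which $u=0$ or $\partial_\nu u=0$. Then $\Gamma$ is a segment parallel to $d$, the condition is the Neumann one, and outside a large disc $u$ is even with respect to the line containing $\Gamma$.
\end{teo}

\begin{teo}\label{unique}
Let $\Sigma$ and $\Sigma'$ be circular scatterers with the same data. Then $\Sigma\triangle\Sigma'$ is, up to finitely many points, a finite union of segments parallel to $d$, each of which is sound-hard on both sides. In particular $\Sigma=\Sigma'$, with the same boundary conditions, in each of the following cases:
\begin{enumerate}
\item[\textnormal{(i)}] both scatterers are obstacles;
\item[\textnormal{(ii)}] both scatterers are sound-soft;
\item[\textnormal{(iii)}] the data also agree for a second direction, not parallel to $d$.
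\end{enumerate}
\end{teo}

The exception cannot be removed, since a sound-hard segment parallel to $d$ does not scatter.

Fix positive constants $r$, $L$, $R$, $M$ and $\ell$. Let $\mathcal A$ be the class of obstacles in $\overline{B_R}$ that are Lipschitz with constants $r$ and $L$, in the sense of \cite[Section~2.1]{LPRX}, and whose boundary consists of at most $M$ internally disjoint arcs of circles. Each arc has length at least $\ell$ and is sound-soft or sound-hard.

\begin{teo}\label{stable}
Let $\omega\subset\mathbb S^1$ be open and nonempty. There exist $\hat x_1,\dots,\hat x_J\in\omega$ and $C,\theta>0$, depending only on $\mathcal A$, $k$, $d$ and $\omega$, such that the Hausdorff distance satisfies
$$d_H(\Sigma,\Sigma')\leq C\Big(\sum_{j=1}^J|u_\infty(\hat x_j)-u'_\infty(\hat x_j)|\Big)^\theta\qquad\text{for all }\Sigma,\Sigma'\in\mathcal A.$$
\end{teo}

\subsection{The ball among all obstacles}

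\begin{teo}\label{ball}
Let $N\geq2$. Let $\Sigma\subset\R^N$ be a sound-soft ball and let $\Sigma'$ be any sound-soft obstacle with Lipschitz boundary. If $\Sigma$ and $\Sigma'$ have the same data, then $\Sigma'=\Sigma$.
\end{teo}

\section{The geometric construction}\label{geom}

Let $\Sigma$ and $\Gamma$ be as in Theorem~\ref{arcs}, with $d=1$. Let $C_0$ be the circle containing $\Gamma$, let $\sigma_0=\sigma_{C_0}$, and fix $x_0\in\Gamma$. This section is devoted to the following statement.

\begin{prop}\label{stream}
We have $h\circ\sigma_0=h$ near $x_0$.
\end{prop}

If $\Gamma$ and all the walls are horizontal, then $h=\Re z$ and there is nothing to prove. We exclude this case from now on.

A \emph{chamber} is a pair $(T,W)$, where $T$ is a conformal or anticonformal map of $\hat\C$ and $W$ is a component of $\hat G\cap T^{-1}\hat G$. The initial chamber is $(\sigma_0,W_0)$ with $x_0\in W_0$. We allow two moves.
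\begin{itemize}
\item \emph{Swap}: pass from $(T,W)$ to $(T^{-1},TW)$.
\item \emph{Crossing}: let $x$ be a wall point on a circle $C$, with $Tx\in\hat G$, whose side near $x$ lies in $W$. Pass to $(T\sigma_C,W')$, where $W'$ contains the same side near $x$.
\end{itemize}
A chamber is \emph{reachable} if it is obtained from the initial one by finitely many moves. A \emph{state} is a pair $(p,T)$ with $p\in W$ for some reachable $(T,W)$. We always write $q=Tp$. Only countably many maps $T$ occur. We call $T$ \emph{standard} if $Tz=z+b$ or $Tz=\bar z+b$ for some $b\in\C$.

\subsubsection*{Step I: chambers that reach infinity}

\begin{lem}\label{standard}
Let $(T,W)$ be reachable. If $W$ contains a non-horizontal ray, then $\infty\in W$ and $T$ is standard. In particular, $T$ is standard whenever $\infty\in W$ or $\infty\in TW$.
\end{lem}

\begin{proof}
Let $o(T)=\pm$ be the orientation of $T$. We claim that there is a finite set $F\supset\{\infty,T^{-1}\infty\}$ such that
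\begin{equation}\label{link}
\tau^\pm(\gamma)=\tau^{\pm o(T)}(T\gamma)
\end{equation}
for every test path $\gamma$ that starts in $W$ and avoids $F$.

By Lemma~\ref{slide}, prefixing a path in $W\setminus F$ changes neither side of \eqref{link}. So it suffices to check \eqref{link} for the paths issuing from one point of $W\setminus F$. For the same reason, the claim is equivalent to \eqref{link} for the paths issuing from one wall point $x\notin F$ that borders $W$ and has $Tx\in G$.

For the initial chamber the claim is Lemma~\ref{reflect} at $x_0$. It is clearly preserved by a swap. For a crossing, with $\sigma=\sigma_C$, we move $x$ slightly along its wall so that $x\notin F$. This does not change the new chamber. If $\gamma$ starts at $x$ and avoids $\sigma F\cup\{\infty\}$, then Lemma~\ref{reflect} and \eqref{link} give
$$\tau^\pm(\gamma)=\tau^\mp(\sigma\gamma)=\tau^{\mp o(T)}(T\sigma\gamma).$$
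This proves the claim.

Now let $\gamma\subset W\setminus F$ be a non-horizontal ray. By Lemma~\ref{types} one of its types is positive, so $T\gamma$ cannot have a finite limit. Hence $T\infty=\infty$, so $\infty\in W$, and $Tz=cz+b$ or $Tz=c\bar z+b$. Applying \eqref{link} to distant rays of every direction $\zeta$, we obtain $\Im(c\zeta)=\Im\zeta$ in the first case and $\Im(c\bar\zeta)=-\Im\zeta$ in the second. Thus $c=1$.
\end{proof}

\subsubsection*{Step II: uniform control near infinity}

We use Janiszewski's theorem: if two disjoint compact subsets of $\hat\C$ have connected complements, then so does their union.

\begin{lem}\label{rho}
There is $\rho>0$ such that $\Sigma\cup\{x_0\}\subset B_\rho$ and $T^{-1}\Sigma\cap B_\rho\neq\emptyset$ for every reachable $(T,W)$. In particular $|b|\leq2\rho$ if $T$ is standard.
\end{lem}

\begin{proof}
Otherwise there are reachable chambers $(T_n,W_n)$ for which $T_n^{-1}\Sigma$ shrinks to $\infty$. For large $n$ we have $W_n=\hat\C\setminus(\Sigma\cup T_n^{-1}\Sigma)$, and we may cross at any wall point.

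Suppose that some wall lies on a proper circle, with centre $c$ and reflection $\sigma$. Join a point of this wall to $\infty$ by a path in $\hat G\setminus\{c\}$, and cross at that point. The sets $\sigma T_n^{-1}\Sigma$ shrink to $c$, so the new chamber contains $\infty$ for large $n$. By Lemma~\ref{standard}, $T_n\sigma$ is an isometry. This is absurd, since it maps these shrinking sets onto $\Sigma$.

Suppose next that all walls are straight. Then $T_n=A_n\sigma_0B_n$, where $A_n$ and $B_n$ are products of reflections in walls.

If $C_0$ is a line, then $\infty\in W_n$ and $T_n$ is standard. Crossing any wall again gives a chamber containing $\infty$, so the reflection in that wall is standard too. Hence all walls are horizontal. Then $\sigma_0$ is standard and $\Gamma$ is horizontal, which we have excluded.

If $C_0$ is proper, of radius $a$, then $T_n$ is not standard. Lemma~\ref{standard} gives $T_n\infty\in\Sigma$ and $T_n^{-1}\infty\in\Sigma$. Some point of $\Sigma$ has distance at least $\frac12\operatorname{diam}\Sigma$ from $T_n\infty$. Its image under $T_n^{-1}$ lies within $2a^2/\operatorname{diam}\Sigma$ of $T_n^{-1}\infty$. So $T_n^{-1}\Sigma$ does not shrink to $\infty$, a contradiction.
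\end{proof}

\begin{lem}\label{derivative}
The spherical derivative of $T$ at $p$ is bounded uniformly over all states $(p,T)$ with $|p|\geq3\rho$.
\end{lem}

\begin{proof}
Suppose that it tends to infinity along a sequence $(p_n,T_n)$, with chambers $(T_n,W_n)$. Let $D_n\subset\hat G$ be the open spherical disc of a fixed small radius about $p_n$. The closed disc $E_n=T_n(\hat\C\setminus D_n)$ contains $T_n\Sigma$.

Rotate the spheres so that $p_n=0$ and $q_n=\infty$. Up to conjugation, $T_n$ becomes $z\mapsto c_n+\lambda_n/z$ with $\lambda_n\to0$, and $E_n$ has Euclidean radius $O(|\lambda_n|)$. Hence, in the spherical metric,
\begin{equation}\label{tiny}
\operatorname{diam}E_n/\operatorname{dist}(q_n,E_n)\to0 .
\end{equation}
Along a subsequence $E_n$ shrinks to a point $e$. By Lemma~\ref{rho}, applied after a swap, $e$ is finite.

We claim that $q_n$ can be joined to $\infty$ in $\hat G\setminus E_n$ for large $n$. This is clear if $e\in G$, so let $e\in\Sigma$. By the cone condition, there is $\delta>0$ such that, from any point of $G$ near $\Sigma$, all segments of a fixed length with directions in an arc of fixed size lie in $G$ and end at distance at least $\delta$ from $\Sigma$. By \eqref{tiny}, one of the segments issuing from $q_n$ misses $E_n$. The points at distance at least $\delta$ from $\Sigma$ lie, together with $\infty$, in a fixed compact connected subset of $\hat G$. This subset misses $E_n$ for large $n$, and the claim follows.

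Thus $\infty\in T_nW_n$, and $T_n$ is standard with $|b|\leq2\rho$. Such maps have uniformly bounded spherical derivatives, a contradiction.
\end{proof}

\begin{lem}\label{far}
If $(p,T)$ is a state with $|p|>3\rho$, then $T$ is standard, $|b|\leq2\rho$, and the chamber contains $\{|z|>3\rho\}\cup\{\infty\}$.
\end{lem}

\begin{proof}
We may assume $p\neq\infty$. Choose a non-horizontal ray $\gamma$ from $p$ in $\{|z|>3\rho\}$ with two properties. For every map $T'$ that occurs and for $s>0$, the ray avoids $T'^{-1}\mathcal V$, and it is transversal to the preimages under $T'$ of the circles carrying walls. Only countably many directions violate these conditions.

Put $T_0=T$ and follow $q(s)=T_0\gamma(s)$. If it first meets $\Sigma$ at time $s_1$, it does so transversally at a wall point, with reflection $\sigma$. A swap, a crossing and a swap show that $(\gamma(s),T_1)$, with $T_1=\sigma T_0$, is a state for $s$ slightly larger than $s_1$. We continue with $q(s)=T_1\gamma(s)$, and so on.

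Suppose that there are infinitely many crossing times $s_j\uparrow s_*\leq\infty$. By Lemma~\ref{derivative} the continuous path $q$ has finite spherical length. So it converges to a point $q_*\in\partial\Sigma$, and it eventually stays in one sector or side of $G$ at $q_*$. Perform an inversion centred at $q_*$. The two arcs bounding the sector become half-lines, which bound an angular region of positive opening, and the reflections become Euclidean isometries. The pieces of $q$ are then congruent to consecutive pieces of a single circular arc. Their total length is infinite, so they are straight. Thus $q$ is a billiard trajectory tending to infinity in the angular region. Such a trajectory has only finitely many reflections. For an opening less than $\pi$ this follows by unfolding, and otherwise the trajectory cannot pass from one half-line to the other while staying far away. This is a contradiction.

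So there is a last map $T_m$, and its chamber contains a subray of $\gamma$. By Lemmas~\ref{standard} and~\ref{rho}, $T_m$ is standard with $|b|\leq2\rho$. Hence $|T_mz|>\rho$ for $|z|>3\rho$. If $m\geq1$, this contradicts $T_m\gamma(s_m)\in\Sigma$. Thus $m=0$, and the lemma follows.
\end{proof}

\subsubsection*{Step III: a maximum principle on the set of states}

\begin{proof}[Proof of Proposition~\textnormal{\ref{stream}}]
Let $\mathcal N$ be the set of states with $|p|\leq4\rho$. By Lemma~\ref{far}, applied after a swap, $|q|\leq6\rho$ on $\mathcal N$. For $\varepsilon>0$ put
$$w=h(p)-h(q),\qquad\Phi_\varepsilon=w+\varepsilon\big(\psi(p)+\psi(q)\big),\qquad m_\varepsilon=\sup_{\mathcal N}\Phi_\varepsilon<\infty .$$
Take a maximizing sequence $(p_n,T_n)$ with $p_n\to p_*$ and $q_n\to q_*$. By Lemma~\ref{psi}, neither limit is a vertex. We claim that $|p_*|=4\rho$.

Suppose not, and choose a small closed disc $B\subset B_{4\rho}$ with $p_*$ in its interior. If $p_*\in G$, take $B\subset G$ and let $\pi$ be the identity. Otherwise we may assume that all $p_n$ lie on one side of the circle $C$ through $p_*$ that carries the wall. We then take $B$ symmetric about $C$, and let $\pi$ be the identity on that side and $\sigma_C$ on the other. On $B$ we replace $h$ and $\psi$ by their even extensions $h\circ\pi$ and $\psi\circ\pi$. Define $B'$, $C'$ and $\pi'$ in the same way at $q_*$.

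For large $n$, the point $p_n$ lies in the interior of $A_n=B\cap T_n^{-1}B'$. This interior is connected, being the intersection of two open discs of $\hat\C$. The circles $C$ and $T_n^{-1}C'$, when present, cut it into finitely many pieces. On each piece $\pi$ and $\pi'$ are given by fixed maps, and the pairs
$$\big(\pi x,\ \pi'\circ T_n\circ\pi^{-1}\big)$$
belong to a single chamber. Passing to an adjacent piece through $C$ alone is a crossing. Passing through $T_n^{-1}C'$ alone is a crossing between two swaps. If the two circles coincide, passing through them does not change the chamber. Since the piece of $p_n$ gives a reachable chamber, all these pairs are states in $\mathcal N$. By continuity,
$$\phi_n(x):=h(x)-h(T_nx)+\varepsilon\big(\psi(x)+\psi(T_nx)\big)\leq m_\varepsilon\qquad\text{on }A_n .$$

Choose $c>0$ with $\Delta\psi\geq4c$ on $B$ and on $B'$. Then
$$\phi_n(x)-\varepsilon c\big(|x-p_*|^2+|T_nx-q_*|^2\big)$$
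is subharmonic inside $A_n$. On $\partial A_n$ we have $x\in\partial B$ or $T_nx\in\partial B'$, so this function is at most $m_\varepsilon-\varepsilon c'$ there, with $c'>0$ independent of $n$. Its value at $p_n$ tends to $m_\varepsilon$. This contradicts the maximum principle and proves the claim.

By Lemma~\ref{far}, for large $n$ the map $T_n$ is standard and its chamber contains the circle $|z|=4\rho$. Let $m$ be the supremum of $w$ over the states with $|p|=4\rho$. We obtain $m_\varepsilon\leq m+C\varepsilon$. Letting $\varepsilon\to0$ gives
\begin{equation}\label{wm}
w\leq m\qquad\text{on }\mathcal N .
\end{equation}

Now take states with $|p|=4\rho$ and $w\to m$. A subsequence of their maps converges to a standard map $T$ with $|b|\leq2\rho$. The poles of $h$ and $h\circ T$ at infinity cancel, so $h-h\circ T$ is harmonic in $\{|z|>3\rho\}\cup\{\infty\}$. By \eqref{wm} and the maximum principle it is at most $m$ there, and it equals $m$ at a point with $|z|=4\rho$. Hence it is constant. Write $h=\Re z+h_0$, where $h_0(\infty)=0$. We find
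$$m=-\Re b,\qquad h_0\circ T=h_0 .$$

If $\Re b\neq0$, the $T$-orbits in a suitable half-plane tend to infinity, so $h_0\equiv0$. Then all walls are horizontal. Every map that occurs has the form $A\sigma_0B$ with $A$ and $B$ standard. Since standard maps do occur, $\sigma_0$ is standard and $\Gamma$ is horizontal, which we have excluded. Therefore $m=0$.

For $x$ near $x_0$, both $(x,\sigma_0)$ and $(\sigma_0x,\sigma_0)$ belong to $\mathcal N$. So \eqref{wm} gives $h(x)\leq h(\sigma_0x)\leq h(x)$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Uniqueness for circular scatterers}

We shall use that a compact set contained in finitely many horizontal lines has connected complement.

\begin{proof}[Proof of Theorem~\textnormal{\ref{arcs}}]
By Proposition~\ref{stream}, $\partial_\nu h=0$ on $\Gamma$. Hence
\begin{equation}\label{imH}
\Im H=c\quad\text{on }\Gamma
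\end{equation}
for a constant $c$. Let $\mathcal S$ be the union of the slits and of their mirror images in the line $\Im z=c$. The set $D=H^{-1}(\hat\C\setminus\mathcal S)$ is connected and contains $\Gamma$ and $\infty$. The anticonformal map $H^{-1}(\overline H+2\rmi c)$ of $D$ onto itself fixes $\Gamma$ pointwise, so it coincides with $\sigma_0$. It equals $\bar z+2\rmi c+o(1)$ at infinity. Hence $C_0$ is the line $\Im z=c$.

Near $\Gamma$, and therefore on $D\setminus\{\infty\}$, we have $u\circ\sigma_0=-u$ in the Dirichlet case and $u\circ\sigma_0=u$ in the Neumann case. The incident wave is even and $u^s\to0$ at infinity, so only the second case is possible.
\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{unique}}]
Let $\mathcal U$ be the unbounded component of $G\cap G'$ and let $E=G\cap\partial\mathcal U\subset\partial\Sigma'$. Up to finitely many points, $E$ is a finite union of open arcs of walls of $\Sigma'$ facing $\mathcal U$. Since $u=u'$ in $\mathcal U$, the field $u$ satisfies on each arc the condition of that wall. By Theorem~\ref{arcs}, these arcs are sound-hard segments parallel to $d$.

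By \eqref{imH}, the union of $H(E)$ and of the slits is a compact set contained in finitely many horizontal lines. Hence $G\setminus E$ is connected. The set $\mathcal U$ is open and closed in it, so $\mathcal U=G\setminus E$. Consequently $\Sigma'\setminus\Sigma=E$, and both sides of each segment face $\mathcal U$ and are sound-hard. The same argument applies to $\Sigma\setminus\Sigma'$.

A circular scatterer has no isolated points. So if $\Sigma\neq\Sigma'$, at least one such segment is present, and this is impossible in cases (i), (ii) and (iii). Finally, a wall cannot be sound-soft for $\Sigma$ and sound-hard for $\Sigma'=\Sigma$, because $u$ would have zero Cauchy data on it.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Theorem~\textnormal{\ref{stable}}]
After bisecting the arcs, we write each of them as
$$s\mapsto a_i+(a_{i+1}-a_i)\frac{\rme^{\rmi\beta_is}-1}{\rme^{\rmi\beta_i}-1},\qquad0\leq s\leq1,\quad|\beta_i|\leq\pi .$$
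This expression is real-analytic in the parameter $\mathbf a=(a_i,\beta_i)_i$, also at $\beta_i=0$. There are finitely many ways of grouping the arcs into closed curves and of assigning the boundary conditions. For each of them, call $\mathbf a$ \emph{regular} if the arcs are nondegenerate and the curves are simple, disjoint, not nested and without cusps. A regular parameter defines a circular obstacle $\Sigma(\mathbf a)$. The a priori bounds give uniform chord-arc and separation estimates. Hence the parameters of $\mathcal A$ lie in compact subsets of the open sets of regular parameters.

Near a regular $\mathbf a_0$, the parametrizations define a map $\mathrm{id}+\varphi_{\mathbf a}$ from $\partial\Sigma(\mathbf a_0)$ to $\partial\Sigma(\mathbf a)$. The function $\varphi_{\mathbf a}$ is analytic in $\mathbf a$ in the Lipschitz norm and vanishes at $\mathbf a_0$. We extend it by Whitney's linear operator and cut it off inside $B_{R+1}$. This gives bi-Lipschitz maps of the plane, and in particular $d_H(\Sigma(\mathbf a),\Sigma(\tilde{\mathbf a}))\leq C|\mathbf a-\tilde{\mathbf a}|$ near $\mathbf a_0$.

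Pull back by these maps the variational form of \eqref{direct}, with the Dirichlet-to-Neumann condition on $\partial B_{R+1}$. We obtain an analytic family of operators on a fixed space, invertible at $\mathbf a_0$. Hence $\mathbf a\mapsto u_\infty\in C(\mathbb S^1)$ is real-analytic.

Fix a pair of regular parameters. The real and imaginary parts of $u_\infty(\hat x;\mathbf a)-u'_\infty(\hat x;\mathbf a')$, for $\hat x\in\omega$, extend holomorphically to a common complex neighbourhood of the pair. An intersection of analytic sets is locally a finite intersection \cite{Chi}. So finitely many $\hat x_j$ define, locally, the same real zero set $\mathcal Z$ as all $\hat x\in\omega$. By Theorem~\ref{unique}, $\Sigma(\mathbf a)=\Sigma'(\mathbf a')$ on $\mathcal Z$.

If the pair does not belong to $\mathcal Z$, the estimate is trivial near it. Otherwise the \L ojasiewicz inequality \cite{BM} gives, near the pair,
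$$d_H(\Sigma(\mathbf a),\Sigma'(\mathbf a'))\leq C\operatorname{dist}\big((\mathbf a,\mathbf a'),\mathcal Z\big)\leq C\Big(\sum_j|u_\infty(\hat x_j)-u'_\infty(\hat x_j)|\Big)^\theta .$$
A finite covering completes the proof.
\end{proof}

\subsection{The ball}

We scale and translate so that $k=1$ and $\Sigma=\{|x|\leq a\}$. Put $r=|x|$, $t=x\cdot d/r$, $\nu=(N-2)/2$ and $\mu=m+\nu$. Let $Z_m=(\mu/\nu)C_m^\nu$, where $C^\nu_m$ is the Gegenbauer polynomial. For $N=2$, $Z_0=1$ and $Z_m$ is twice the Chebyshev polynomial. We have $|Z_m(t)|\leq(C(1+|t|))^m$ for $t\in\C$. The formulas for Bessel functions used below are in \cite{Wat}.

Gegenbauer's expansion reads
$$\rme^{\rmi rt}=\sum_{m\geq0}P_m(r)\frac{(\rmi r/2)^m}{(\nu+1)_m}Z_m(t),\qquad P_m(r)=\Gamma(\mu+1)(2/r)^\mu J_\mu(r).$$
The total field is $u=\rme^{\rmi rt}-v$, where
\begin{equation}\label{mie}
\begin{split}
v(r,t)&=\Gamma(\nu+1)\Big(\frac2r\Big)^\nu\sum_{m\geq0}\rmi^m\frac{J_\mu(a)}{H^{(1)}_\mu(a)}H^{(1)}_\mu(r)Z_m(t)\\
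&=\Big(\frac ar\Big)^{2\nu}\sum_{m\geq0}b_m(r)\frac{(\rmi a^2/2r)^m}{(\nu+1)_m}Z_m(t).
\end{split}
\end{equation}
For $m\geq1$ we have $b_m(r)=P_m(a)E_m(r)/E_m(a)$, with $E_m(r)=\rmi\pi(r/2)^\mu H^{(1)}_\mu(r)/\Gamma(\mu)$. Since $b_m\to1$ locally uniformly, $u$ is holomorphic on $\{\Re r>0\}\times\C$. In particular the total field extends as a solution to $\R^N\setminus\{0\}$. We write $u^*(r,t)=\overline{u(\bar r,\bar t)}$, and define $v^*$ likewise.

\begin{lem}\label{vest}
\textnormal{(i)} Let $r$ vary in a compact subset of $\{\Re r>0\}$ and let $X=\rmi a^2t/r$. For every $\varepsilon>0$ there is a bounded kernel $K$ such that, for $t\in\C$,
$$v(r,t)=\Big(\frac ar\Big)^{2\nu}\Big(\rme^X+\int_0^1K(s,r)\,\rme^{sX}ds\Big)+O(\rme^{\varepsilon|t|}).$$
\textnormal{(ii)} If $|r|\geq1$ and $|\arg r|\leq3\pi/8$, then $|v(r,t)|\leq C|r|^{-1/2}|\rme^{\rmi r}|\,\rme^{C|t|}$.
\end{lem}

\begin{proof}
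Call a sequence $c_m$ \emph{admissible} if, for every $\delta\in(0,1)$, there is a bounded function $K$ with
$$c_m=1+\int_\delta^1s^mK(s)\,ds+O(\delta^m).$$
After the substitution $s=\rme^{-y}$, the integral is a Laplace transform on $[0,\log(1/\delta)]$. Convolving the kernels and truncating shows that products of admissible sequences are admissible. Solving the Volterra equation $K+K'+K*K'=0$ on the same interval shows that so are reciprocals of nonvanishing ones.

The power series of $J_\mu$ and the Beta integral give
\begin{equation}\label{Pm}
P_m(r)=1+\int_0^1s^\mu\sum_{l\geq1}\frac{(-r^2/4)^l(1-s)^{l-1}}{l!\,(l-1)!}\,ds ,
\end{equation}
so $P_m(a)$ is admissible. By the power series of the Hankel function, up to an error that decays faster than any exponential in $m$,
$$E_m(r)=1+\sum_{1\leq l\leq m/2}\frac{(r^2/4)^l}{l!\,(l-1)!}\int_0^1s^{\mu-l-1}(1-s)^{l-1}ds .$$
Restricting these integrals to $[\delta,1]$ costs $O(\delta^m)$. Extending the sum to all $l\geq1$ then costs less than any exponential. Hence $E_m(r)$ is admissible, and so is $b_m(r)$, uniformly for $r$ in the compact set.

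Let $\Pi(z,t)=\sum_m(\rmi z/2)^mZ_m(t)/(\nu+1)_m$. Inserting the representation of $b_m$ in \eqref{mie} gives
$$v=\Big(\frac ar\Big)^{2\nu}\Big(\Pi(a^2/r,t)+\int_\delta^1K(s,r)\,\Pi(sa^2/r,t)\,ds\Big)+O(\rme^{C\delta|t|}),$$
where the constant in the exponent does not depend on $\delta$. By \eqref{Pm}, $\rme^{\rmi zt}$ is obtained from $\Pi(\cdot,t)$ by a Volterra operator of the second kind on the segment $[0,z]$. Its kernel is $O(|z|)$ and does not depend on $t$. Inverting it, we get
$$\Pi(z,t)=\rme^{\rmi zt}+\int_0^1K_1(s,z)\,\rme^{\rmi szt}ds,$$
with $K_1$ bounded for bounded $z$. This proves (i).

For (ii), Hankel's integral expresses $H^{(1)}_\mu(r)$ as a unimodular constant times
$$\Big(\frac2{\pi r}\Big)^{1/2}\frac{\rme^{\rmi r}}{\Gamma(\mu+\frac12)}\int_0^\infty\rme^{-y}y^{\mu-\frac12}\Big(1+\frac{\rmi y}{2r}\Big)^{\mu-\frac12}dy .$$
Hence $|H^{(1)}_\mu(r)|\leq C^{m+1}m!\,|r|^{-1/2}|\rme^{\rmi r}|$. Since $|J_\mu(a)/H_\mu^{(1)}(a)|\leq C^{m+1}/(m!)^2$, the bound follows from \eqref{mie}.
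\end{proof}

\begin{prop}\label{curve}
Let $A$ be an irreducible analytic curve in $\{\Re r>0\}\times\C$ on which $u=u^*=0$. If $A$ contains a point with $r$ real, then $A=\{r=a\}$.
\end{prop}

\begin{proof}
Suppose first that $r$ is constant on $A$. Then $u(r,\cdot)\equiv0$, and comparing the coefficients of $Z_m$ gives $(r/a)^{2m+2\nu}=b_m(r)/P_m(r)\to1$. So $r=a$. Assume from now on that $r$ is not constant on $A$. The projection to $r$ is then open, so $A$ has points over the quadrant $Q=\{0<\arg r<\pi/2\}$.

\emph{The curve does not escape over $Q$.} Let $Q_0\subset Q$ be a closed annular sector. We claim that every connected component of $A\cap(Q_0\times\C)$ is compact. Put $Y=\rmi rt$ and $X=\rmi a^2t/r$. On $A$ we have $\rme^Y=v$ and $\rme^{-Y}=v^*$, and Lemma~\ref{vest}(i) holds for $v^*$ with $-X$ in place of $X$.

The quotient $Y/X=r^2/a^2$ stays away from the real axis. So there is $\delta>0$ such that $|\Re X|\leq\delta|t|$ and $|\Re Y|\leq2\delta|t|$ cannot hold together when $t\neq0$. On $A$, for large $|t|$, the first inequality implies the second, by Lemma~\ref{vest}(i) with $\varepsilon=\delta/2$. Hence $\pm\Re X>\delta|t|$ on $A$ for large $|t|$, with one of the two signs. The same lemma now gives
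$$\rme^{\pm(Y-X)}=(a/r)^{2\nu}(1+o(1))\qquad\text{as }|t|\to\infty .$$
Along any path in $A\cap(Q_0\times\C)$ on which $|t|$ stays large, the sign is constant, and $Y-X=\rmi(r-a^2/r)t$ changes by a bounded amount. Since $r-a^2/r$ is bounded and bounded away from zero on $Q_0$, the value of $|t|$ changes by a bounded factor. The claim follows.

Each component that meets the interior of $Q_0\times\C$ is therefore a finite branched covering over the interior of $Q_0$. In particular, $A$ has points over every $r\in Q$.

\emph{The contradiction at infinity.} For $R>4R_0$ let
$$Q_R=\{R_0\leq|r|\leq R,\ \pi/8\leq\arg r\leq3\pi/8\},$$
and let $r_1$ and $r_R$ be the points of its bisector of modulus $2R_0$ and $R/2$. By Harnack's inequality there is an absolute constant $\gamma$ such that every positive harmonic function $\phi$ inside $Q_R$ satisfies $\phi(r_R)\geq c\,(R_0/R)^\gamma\phi(r_1)$. Fix an integer $n$ with $2n-1>\gamma$.

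Put $\zeta=r(t-1)$. On $A$ we have $\rme^{\rmi\zeta}=\rme^{-\rmi r}v$ and $\rme^{-\rmi\zeta}=\rme^{\rmi r}v^*$. So Lemma~\ref{vest}(ii) gives
$$|\Im\zeta|+\tfrac12\log|r|\leq C(1+|t|)$$
over $Q_R$. Fix $R_0$ large. Then, on $A$ over $Q_R$, we have $|t|\geq3$ and $|\Im\zeta|\leq C|\zeta|/R_0$, and consequently
$$|\zeta|\geq\tfrac12|r||t|,\qquad\Re\zeta^{-2n}\geq\tfrac12|\zeta|^{-2n}.$$
Moreover $|u(r,0)|\geq\frac12$ and $|u(r,t)|\leq\rme^{C|r|(1+|t|)}$ for $r\in Q_R$. By Jensen's formula, $u(r,\cdot)$ has at most $C|r|T$ zeros in $\{|t|\leq T\}$ for every $T\geq1$.

Fix a point of $A$ over $r_1$, and consider its component over $Q_R$. Let $\phi(r)$ be the real part of the sum of $\zeta^{-2n}$ over the sheets of this component. It is a positive harmonic function inside $Q_R$. The fixed point gives $\phi(r_1)\geq c_1>0$, with $c_1$ independent of $R$. The bound on the number of zeros gives $\phi(r)\leq C|r|^{1-2n}$. Thus $R^{-\gamma}\leq CR^{1-2n}$ for all large $R$, which is absurd.
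\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{ball}}]
Real zeros $(r,t)$ of $u$ are also zeros of $u^*$. By Proposition~\ref{curve}, those with $r\neq a$ are isolated points of the analytic set $\{u=u^*=0\}$. Hence, outside the sphere $\partial\Sigma$, the zero set of $u$ in $\R^N\setminus\{0\}$ is a countable union of sets of dimension at most $N-2$.

The set $G'\setminus\{0\}$ is connected, so $u'=u$ on it by unique continuation. Since $\partial\Sigma'$ is Lipschitz, $u'$ vanishes continuously on it. Thus $u=0$ on $\partial\Sigma'\setminus\{0\}$. Every nonempty relatively open subset of $\partial\Sigma'$ has dimension $N-1$, so $\partial\Sigma'\subset\partial\Sigma$. Since $u^s\not\equiv0$, the obstacle $\Sigma'$ is not empty. It follows that $\Sigma'=\Sigma$.
\end{proof}

\end{document}
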